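\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\qin}{\mathsf{in}}
\newcommand{\qout}{\mathsf{out}}

\title{A Linear Separation and an Optimal Transformation between Property Testing Models for Bounded Outdegree Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tester for directed graphs is \emph{unidirectional} if it can query only outgoing edges, and \emph{bidirectional} if it can query incoming edges as well. When indegrees and outdegrees are bounded by a constant, a constant-query bidirectional tester can be turned into a unidirectional tester with $n^{1-\Omega(1)}$ queries (Czumaj, Peng and Sohler, STOC 2016), and the exponent cannot be kept away from $1$ (Peng and Wang, ICALP 2023). We determine the largest possible gap between the two models when only the outdegree is bounded.

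We first give a property of digraphs of outdegree at most $2$ that is testable with $O(1/\eps)$ bidirectional neighbor and degree queries, but requires $\Omega(n)$ unidirectional queries for an absolute constant $\eps$. The hard instances have indegree $O(\log n)$, which is the smallest possible order.

We then show that the answer changes if incoming edges are accessed by sampling a random in-neighbor. In this case \emph{every} constant-query testable property has a nonadaptive unidirectional tester with $O(n/\log n)$ queries, whatever the indegrees are. This is optimal, as we prove that testing strong connectivity takes $\Theta(n/\log n)$ unidirectional queries. The same method shows that every constant-query random-neighbor algorithm on an arbitrary undirected graph can be simulated from a random $O(1/\log n)$ fraction of the edges.
\end{abstract}

\section{Introduction}

A property tester reads a small part of a graph and decides whether the graph has a given property or is far from having it. For sparse directed graphs (digraphs), Bender and Ron \cite{BR02} distinguished two kinds of access. In the \emph{bidirectional} model a tester may follow an edge in either direction, and in the \emph{unidirectional} model it may only follow edges forwards. The second model describes, for instance, a web crawler: a page lists the links that leave it, but not the links that point to it. The basic question about these models is how much the missing direction costs.

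This question is well understood when both indegrees and outdegrees are at most a constant $d$. Czumaj, Peng and Sohler \cite{CPS16} proved that every property with a constant-query bidirectional tester has a unidirectional tester with $n^{1-\Omega_{\eps,d}(1)}$ queries, where $\eps$ is the proximity parameter. Extending work of Hellweg and Sohler \cite{HS12}, Peng and Wang \cite{PW23} showed that testing freeness of a subgraph with $k$ source components takes $\Omega(n^{1-1/k})$ unidirectional queries, for an $\eps$ that depends on $k$. Thus a polynomial saving is always available, although it may fade as $\eps\to0$.

The bound on the indegree is a serious restriction. A web page controls how many links it contains, but not how many it receives. Without this bound much less is known. It was observed in \cite{CPS16} that the polynomial saving is lost, since testing whether a given fraction of the vertices have an incoming edge requires $n^{1-O(\sqrt{\log\log n/\log n})}$ queries. To our knowledge, neither a general sublinear upper bound nor a linear lower bound was known. This leaves the following question: \emph{if only the outdegree is bounded, does a constant-query bidirectional tester imply a unidirectional tester with $o(n)$ queries?} We answer it for two standard ways of accessing an adjacency list of unbounded length.

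We first fix the definitions. Digraphs have vertex set $[n]=\{1,\dots,n\}$ and no loops or parallel edges, and properties are closed under isomorphism. A digraph is \emph{$d$-outbounded} if every outdegree is at most the constant $d$. It is \emph{$\eps$-far} from a property $P$ if more than $\eps dn$ edges must be inserted or deleted to obtain a $d$-outbounded digraph in $P$. An \emph{$\eps$-tester} accepts digraphs in $P$ and rejects $\eps$-far digraphs, each with probability at least $2/3$. It has \emph{one-sided error} if it never rejects a digraph in $P$. We write $N^+(v)$, $N^-(v)$ and $\deg^-(v)$ for the out-neighborhood, in-neighborhood and indegree of $v$.
\begin{itemize}
\item In the \emph{unidirectional} model, a query at $v$ returns $N^+(v)$. Asking for one out-neighbor at a time changes the complexity by a factor of at most $d$.
\item In the \emph{bidirectional} model, the tester may also ask for $\deg^-(v)$ and for the $i$-th in-neighbor of $v$, as is usual for unbounded degrees (see, e.g., \cite{OR11}).
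\item In the \emph{random-neighbor bidirectional} model, the tester may ask for $N^+(v)$ or for a fresh uniformly random in-neighbor of $v$. The latter query returns $\bot$ if $\deg^-(v)=0$. This is the directed form of the random-neighbor model (see, e.g., \cite{CFPS20}).
\end{itemize}

Our first result is that the first two models are as far apart as they can be.

\begin{theorem}\label{thm:linear}
There are a property $P$ of $2$-outbounded digraphs and a constant $\eps_0>0$ such that the following holds. For every $\eps>0$, $P$ has an $\eps$-tester with one-sided error and $O(1/\eps)$ queries in the bidirectional model. Every $\eps_0$-tester for $P$ in the unidirectional model makes $\Omega(n)$ queries, even if all indegrees are promised to be $O(\log n)$.
\end{theorem}

The lower bound holds for adaptive testers with two-sided error. The indegree $O(\log n)$ cannot be reduced: for maximum indegree $o(\log n)$, the approach of \cite{CPS16} still gives $o(n)$ queries (Proposition~\ref{prop:small}).

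Our second result is a general transformation that needs no assumption on indegrees.

\begin{theorem}\label{thm:transform}
Let $d,q,\eps$ be constants. Suppose that a property of $d$-outbounded digraphs has an $(\eps/2)$-tester with $q$ queries in the random-neighbor bidirectional model. Then it has a nonadaptive $\eps$-tester in the unidirectional model that makes $(2q)^{O(q)}\cdot dn/\log n$ queries for all sufficiently large $n$.
\end{theorem}

The order $n/\log n$ is optimal, and it is attained by one of the original problems of \cite{BR02}.

\begin{theorem}\label{thm:sc}
For every constant $d\ge2$ and every sufficiently small constant $\eps>0$, the query complexity of $\eps$-testing strong connectivity of $d$-outbounded digraphs in the unidirectional model is $\Theta(n/\log n)$.
\end{theorem}

The earlier unidirectional testers for strong connectivity \cite{Gol10,HS12} make $n^{1-\Omega(1)}$ queries and assume bounded indegree.

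Our simulation also applies to undirected graphs of arbitrary degrees and density. There, a \emph{$q$-query random-neighbor algorithm} draws $q$ uniformly random vertices and then asks, $q$ times, for a random neighbor of a vertex it has already seen.

\begin{theorem}\label{thm:undirected}
Fix $q$ and $\theta\in(0,1/2)$. Suppose that each edge of an $n$-vertex undirected graph is revealed independently, with a suitable probability $O(q^2\log(q/\theta)/\log n)$. From the revealed edges one can estimate the acceptance probability of any given $q$-query random-neighbor algorithm to within $\theta$, with probability $1-o(1)$.
\end{theorem}

For example, such a sample determines the number of connected components of any graph up to an arbitrarily small constant times $n$. Counting isolated vertices in a union of stars is the distinct elements problem, so Theorem~\ref{thm:undirected} extends the $O(n/\log n)$ bound of Valiant and Valiant \cite{VV11} for that problem to all of these local graph statistics.

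We note the scope of the results. The property in Theorem~\ref{thm:linear} is designed for the separation, and its tester uses degree queries. Under the indegree promise, binary search replaces each of them by $O(\log\log n)$ neighbor queries. We do not know whether $O(1)$ indexed neighbor queries alone can give a linear separation. Theorem~\ref{thm:transform} bounds the number of queries and not the running time.

\subsection{Discussion of earlier ideas and our techniques}

The lower bounds in \cite{HS12,PW23} compare two indegree distributions with proportional moments, following \cite{RRSS09}. We use moment matching for Theorem~\ref{thm:sc}, but statistics such as the number of vertices of indegree zero can be estimated from $O(n/\log n)$ samples \cite{VV11}. A linear bound needs a different source of hardness.

The \emph{parity} of an indegree is much better hidden. If a vertex has $\log n$ potential in-neighbors, one degree query reveals the parity, while a unidirectional tester has to find all of them. However, one edge modification flips the parity, so parities alone create no distance. We need to store a bit in a gadget so that it is easy to read bidirectionally, expensive to change, and usually invisible in a sample of a small constant fraction of the gadget.

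Our smallest gadget secret-shares the bit into a word of length $\Theta(\log\log n)$ and stores this word twice. One copy is spread over many small components, which makes it expensive to change. The other is a single edge into a shared dictionary, in which indegrees spell out the words. This edge is easy to find with a backward step, but a unidirectional tester finds it only by chance. We then combine these gadgets with parities, using the sparse linear systems of Bogdanov, Obata and Trevisan \cite{BOT02}. One such step gives gadgets of size $\Theta(\log n)$, and a second gives the whole graph. Nested secret sharing with local checks was used earlier by Ben-Eliezer, Fischer, Levi and Rothblum \cite{BFLR20} to construct hard properties of strings with short proofs of proximity.

The transformation of \cite{CPS16} counts small neighborhoods in a random sample and corrects the counts for the edges that were missed. The cost of the correction grows exponentially with the degree. We instead simulate the tester one query at a time, with an oracle whose ``probabilities'' may be negative. Its weights are those of the smoothed Good--Toulmin estimator of Orlitsky, Suresh and Wu \cite{OSW16}. At sampling rate $O(1/\log n)$, the mean of this oracle is close to the true oracle for all indegrees at once.

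The remaining obstacle is that a tester can pass through a vertex of large indegree and then depend on a few edges that no sample will contain. We guess these edges and take a union bound over the guesses. This follows the treatment of heavily queried coordinates in sample-based simulations over constant alphabets \cite{FLV15,DGL21}. In our setting the relevant edges depend on the input, and the estimator has signs. We handle both issues by finding a range of degrees and query frequencies that the tester rarely meets. Everything above this range has a short description, and everything below it is sampled with exponentially small failure probability.

\subsection{Other related work}

Ito, Khoury and Newman \cite{IKN20} characterized the monotone and hereditary digraph properties with constant-query one-sided testers, with and without an indegree bound. Czumaj, Peng and Wang \cite{CPW26} proved that for every $\eta>0$ there is an $\eps>0$ for which testing acyclicity takes $\Omega(n^{1-\eta})$ unidirectional queries. Quantum unidirectional testers were studied in \cite{AMSS25,KMSS26}, and Peng and Wu \cite{PWu26} gave a quantum version of the transformation of \cite{CPS16}, again with both degrees bounded. Random-neighbor testers with one-sided error were simulated in random-order streams in \cite{CFPS20}. A streaming algorithm sees every edge, whereas the estimator in Theorem~\ref{thm:undirected} sees a vanishing fraction of them.

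\section{A Linear Lower Bound in the Unidirectional Model}

This section proves Theorem~\ref{thm:linear}. Throughout the paper, $\log$ is the binary logarithm and $n$ is sufficiently large in terms of all constants.

\subsection{Basic tools and notions}

We use one encoding at three different lengths. It is the construction of \cite{BOT02}, and we include the short proof.

\begin{lemma}[\cite{BOT02}]\label{lem:code}
Let $\delta=10^{-6}$. For every $k\ge1$ there are a matrix $A_k\in\F^{8k\times k}$, with at most $3$ ones per row and at most $24$ per column, and a vector $c_k\in\F^{8k}$, such that the map $\Enc_k(b,z)=A_kz+bc_k$ on $\F\times\F^k$ has the following properties.
\begin{enumerate}
\item[(a)] For all $z,z'$, the words $\Enc_k(0,z)$ and $\Enc_k(1,z')$ differ in more than a quarter of their coordinates.
\item[(b)] For fixed $b$ and uniform $z$, any set of at most $\delta k$ coordinates of $\Enc_k(b,z)$ is uniformly distributed.
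\end{enumerate}
\end{lemma}

\begin{proof}
Give each row $3$ stubs and each column $24$ stubs, and match the row stubs to the column stubs at random. Each matrix entry is the parity of the number of matched pairs between its row and its column. If $s$ rows sum to zero, their stubs meet at most $t=\lfloor3s/2\rfloor$ columns. For $s\le\delta k$, the probability that some $s$ rows do so is at most
\[
\binom{8k}{s}\binom kt\Big(\frac tk\Big)^{3s}\le\big(200\sqrt{s/k}\big)^s\le5^{-s}.
\]
These bounds sum to less than $1$. Hence there is a matrix in which any $\delta k$ or fewer rows are independent, which gives (b). The number of vectors within distance $2k$ of the column space is at most $2^k\sum_{i\le2k}\binom{8k}{i}\le2^{7.5k}$. Any other vector $c_k$ gives (a).
\end{proof}

Set $k_0=\lfloor\frac1{16}\log\log n\rfloor$ and $w=8k_0$, so that $2^w\le\sqrt{\log n}$. List the elements of $\F\times\F^{k_0}$ as $(b^{(i)},z^{(i)})$ for $1\le i\le2^{k_0+1}$, and let $W^{(i)}=\Enc_{k_0}(b^{(i)},z^{(i)})\in\F^w$. The next two definitions apply to every $2$-outbounded digraph on $n$ vertices.

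\begin{definition}[\textbf{Entry, value and index}]
A \emph{wire} is a vertex of indegree $0$ and outdegree $2$. A vertex $v$ \emph{has entry $i$}, where $1\le i\le2^{k_0+1}$, if there are edges
\[
v\to x\leftarrow u\to e\to h\qquad(u\ne v,\ e\ne x)
\]
such that $v$ and $e$ have outdegree $1$, $\deg^-(x)=2$, $u$ is a wire, and $\deg^-(h)=i$. A vertex has at most one entry. The \emph{value} of $v$ is $b^{(i)}$ if $v$ has entry $i$, and is $\deg^-(v)\bmod2$ if $v$ has no entry. If $\deg^-(v)\ge1$, the \emph{index} of $v$ is the integer $j$ with $\frac34\cdot2^j\le\deg^-(v)<\frac32\cdot2^j$.
\end{definition}

\begin{definition}[\textbf{Checker}]
A \emph{checker} is a directed cycle of length $3$, $4$ or $5$ whose vertices all have indegree $1$. The edges leaving the cycle are its \emph{pointers}.
\begin{enumerate}
\item A checker of length $5$ is \emph{satisfied} if the values of the heads of its pointers sum to $0$ in $\F$.
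\item A checker of length $3+\beta$, where $\beta\in\{0,1\}$, is \emph{satisfied} if it has exactly two pointers, one from a cycle vertex to a vertex with some entry $i$, and one from the next cycle vertex to a vertex with some index $j\in[w]$, and $W^{(i)}_j=\beta$.
\end{enumerate}
\end{definition}

The property $P$ is that \emph{every checker is satisfied}. For the finitely many $n$ with $k_0<1$, we let every digraph have the property.

\begin{lemma}\label{lem:tester}
$P$ has a bidirectional $\eps$-tester with one-sided error and $O(1/\eps)$ queries.
\end{lemma}

\begin{proof}
Sample $\lceil1/\eps\rceil$ vertices. For each of them, $O(1)$ queries determine whether it lies on an unsatisfied checker. Reject if one does.

Let $Z$ be the set of vertices on unsatisfied checkers of $G$, and obtain $G'$ by deleting the $|Z|$ cycle edges of these checkers. We claim that $G'\in P$. The vertices of $Z$ have indegree $0$ in $G'$, and all other vertices keep both of their adjacency lists. So every checker of $G'$ is a satisfied checker of $G$. No edge enters $Z$ from outside. Hence the evaluation of such a checker can reach $Z$ only through the backward step to $u$ in the definition of an entry. A vertex of $Z$ is not a wire in $G$, where it has indegree $1$, nor in $G'$, where it has outdegree at most $1$. The evaluation therefore has the same outcome in both digraphs, which proves the claim.

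If $G$ is $\eps$-far from $P$, then $|Z|>2\eps n$, and the tester rejects with probability at least $1-e^{-2}>2/3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}

We construct random digraphs $G_0$ and $G_1$. Let $k_1$ be the least multiple of $2^w$ with $k_1w\ge\log n$, and put $L=k_1w$. Then $\log n\le L\le2\log n$. Let $k_2=\lfloor n/(C_0L)\rfloor$ for a large absolute constant $C_0$.

Each digraph consists of a fixed acyclic \emph{skeleton} and a fixed number of \emph{units}. No edge enters a unit from outside. A unit is a checker, a wire, or a \emph{share}, which is a vertex with at most one outgoing edge. We pad every unit to five vertices with isolated vertices. Only the edges of units are random, and all random choices below are made independently, subject to the stated conditions.

\medskip\noindent\textbf{Registers.}
A \emph{register of length $\ell$ holding a bit $b$} is a skeleton vertex of outdegree $0$, together with $\ell$ shares. The vertex will receive a fixed number of pointers from checkers. The set of shares with an edge to it is uniformly random, subject to its total indegree being $b$ modulo $2$. Thus its value is $b$, and any $\ell-1$ shares have a distribution that does not depend on $b$.

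\medskip\noindent\textbf{Blocks.}
To build a \emph{block holding a bit $b$}, draw $z\in\F^{k_1}$ uniformly and set $s=\Enc_{k_1}(b,z)$. The block has the following parts.
\begin{enumerate}
\item Registers of length $w$ holding $z_1,\dots,z_{k_1}$ and $b$. The last one is the \emph{root} of the block.
\item A \emph{dictionary} in the skeleton. For each $i\le2^{k_0+1}$, it has an edge $e_i\to h_i$ and $i-1$ further vertices with an edge to $h_i$.
\item \emph{Index vertices} in the skeleton. For each $j\in[w]$, split $[8k_1]$ into fixed groups of size $2^j$, and create one $j$-th index vertex for each group.
\item A \emph{cell} for each $m\in[8k_1]$. Choose $i$ uniformly subject to $b^{(i)}=s_m$. The cell contains:
\begin{itemize}
\item a skeleton edge $r_m\to x_m$, and a wire with edges to $x_m$ and $e_i$;
\item for each $j\in[w]$, a \emph{bit checker} of length $3+W^{(i)}_j$, with consecutive pointers to $r_m$ and to the $j$-th index vertex of the group containing $m$;
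\item $w$ \emph{equation checkers} of length $5$. Each points to $r_m$, to the registers of the $z_a$ with $(A_{k_1})_{ma}=1$, and to the root if $(c_{k_1})_m=1$.
\end{itemize}
\end{enumerate}
The vertex $r_m$ has entry $i$ and value $s_m$, and each $j$-th index vertex has indegree $2^j$. So all these checkers are satisfied.

\medskip\noindent\textbf{The two digraphs.}
For $\sigma\in\{0,1\}$, draw $y\in\F^{k_2}$ uniformly and set $t=\Enc_{k_2}(\sigma,y)$. The digraph $G_\sigma$ has \emph{outer registers} of length $L$ holding $y_1,\dots,y_{k_2}$. For each $l\in[8k_2]$ it has a block holding $t_l$. We add to this block $L$ \emph{outer checkers} of length $5$, each pointing to its root and to the registers of the $y_a$ with $(A_{k_2})_{la}=1$.

A block has $O(k_1w+4^{k_0})=O(L)$ vertices. If $C_0$ is large enough, there are at most $n$ vertices in total, and we add isolated skeleton vertices to reach $n$. All outdegrees are at most $2$. An outer register has indegree at most $25L$, and every other edge stays within a block. Hence all indegrees are $O(\log n)$. The only cycles are the checkers listed above. For $\sigma=0$ we have $t=A_{k_2}y$, so the outer checkers are satisfied too, and $G_0\in P$.

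\begin{lemma}\label{lem:far}
Every outcome of $G_1$ is $\eps_0$-far from $P$, where $\eps_0=1/(48C_0)$.
\end{lemma}

\begin{proof}
Let $G'\in P$, and let $F$ be the symmetric difference of the edge sets of $G_1$ and $G'$. Let $y'$ be the vector of values that the outer registers have in $G'$. Let $f_l$ be the number of edges of $F$ with an endpoint in block $l$. We claim that
\begin{equation}\label{eq:block}
f_l\le L/12\quad\Longrightarrow\quad t_l=\Enc_{k_2}(0,y')_l .
\end{equation}

Call a checker of this block \emph{spoiled} if an edge of $F$ touches its cycle, or if it points to an index vertex that does not keep its index in $G'$. An unspoiled checker is a checker of $G'$ with the same pointers, so it is satisfied in $G'$. At most $2f_l$ checkers are spoiled for the first reason. A $j$-th index vertex serves $2^j$ checkers, and it loses its index only if it is the head of at least $2^j/4$ edges of $F$. So at most $4f_l$ checkers are spoiled for the second reason. In total, at most $L/2$ checkers are spoiled.

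Call a cell \emph{good} if at most $w/4$ of its checkers are spoiled. At most $2k_1$ cells are not good. Let $b'$ and $z'$ be the values in $G'$ of the root and of the other registers of the block. Consider a good cell $m$, built from the word $W^{(i)}$. Its unspoiled bit checkers show that $r_m$ has an entry $i'$ in $G'$, and that $W^{(i')}$ and $W^{(i)}$ differ in at most $w/4$ coordinates. By Lemma~\ref{lem:code}(a), the value of $r_m$ in $G'$ is still $s_m$. An unspoiled equation checker then gives $s_m=\Enc_{k_1}(b',z')_m$.

It follows that $s=\Enc_{k_1}(t_l,z)$ and $\Enc_{k_1}(b',z')$ differ in at most $2k_1$ coordinates. Lemma~\ref{lem:code}(a) gives $b'=t_l$. At least one outer checker is unspoiled, and it gives $b'=(A_{k_2}y')_l$. This proves \eqref{eq:block}.

Since $t=\Enc_{k_2}(1,y)$, a third use of Lemma~\ref{lem:code}(a) shows that $f_l>L/12$ for more than $2k_2$ blocks. Therefore $|F|\ge\frac12\sum_lf_l>k_2L/12\ge2\eps_0n$.
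\end{proof}

Let $p=\delta^3/10^5$. Choose a set $R$ of units by taking each one independently with probability $p$. The \emph{view} of $G_\sigma$ consists of $R$ and all edges whose tails lie in units of $R$.

\begin{lemma}\label{lem:view}
The views of $G_0$ and $G_1$ have total variation distance at most $0.01+o(1)$.
\end{lemma}

\begin{proof}
A register is \emph{exposed} if all its shares are in $R$. A cell is \emph{exposed} if $R$ contains its wire or more than $\delta k_0$ of its bit checkers. A block is \emph{exposed} if one of its registers, or more than $\delta k_1$ of its cells, are exposed. Call $R$ \emph{safe} if no outer register and at most $\delta k_2$ blocks are exposed.

By Markov's inequality, a cell is exposed with probability at most $p+8p/\delta\le9p/\delta$. In the same way, a block is exposed with probability at most $(k_1+1)p^w+72p/\delta^2$, and
\[
\Pr[R\text{ is not safe}]\le k_2p^L+\frac8\delta\Big((k_1+1)p^w+\frac{72p}{\delta^2}\Big)\le0.01+o(1).
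\]
Here we used $p\le2^{-6}$, $L\ge\log n$ and $w\ge\frac13\log\log n$.

Fix a safe $R$. The visible part of an unexposed register has a distribution that does not depend on its bit. The same holds for an unexposed cell, by Lemma~\ref{lem:code}(b) and because the equation checkers are fixed.

Now consider an unexposed block holding $b$. Given $(b,z)$, its cells and registers are independent. So the distribution of its visible part depends on $(b,z)$ only through the bits $s_m$ of the exposed cells. There are at most $\delta k_1$ such bits, and over the choice of $z$ they are uniform for either $b$. Thus the visible part of the block has a distribution that does not depend on $b$.

Finally, given $(\sigma,y)$, the distribution of the whole view depends only on the bits $t_l$ of the exposed blocks. By Lemma~\ref{lem:code}(b), these bits are uniform for either $\sigma$. Hence the two views have the same distribution when $R$ is safe.
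\end{proof}

\noindent\textbf{Completing the proof.}
Let $N=\Omega(n)$ be the number of units. Give the skeleton vertices fixed names, and divide the other names into $N$ slots of size five. Assign the units to the slots by a uniformly random bijection. We give a unidirectional tester the skeleton for free. When it queries a vertex in a slot, we tell it which unit is there and show it all edges of that unit.

No edge enters a unit from outside. Therefore, whichever new slot the tester opens, it finds a uniformly random unit among those not yet seen. A tester with at most $pN/2$ queries can thus be simulated from the view, by presenting the units of $R$ in random order. The simulation fails only if $|R|<pN/2$, which has probability $o(1)$. By Lemma~\ref{lem:view}, the acceptance probabilities on $G_0$ and $G_1$ differ by at most $0.01+o(1)$. By Lemma~\ref{lem:far}, an $\eps_0$-tester needs a difference of at least $1/3$. Together with Lemma~\ref{lem:tester}, this proves Theorem~\ref{thm:linear}.\qed

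\section{A Transformation for the Random-Neighbor Model}

This section proves Theorems~\ref{thm:transform} and~\ref{thm:undirected}. We write $\qout(v)$ and $\qin(v)$ for the two kinds of queries of a $q$-query tester $T$.

We may assume that $T$ first draws its coins and $q$ independent uniform \emph{start vertices}, and then makes exactly $q$ queries, each at a vertex it has already seen. To obtain this form, run the original tester on a random relabeling of the input, generated as needed. A query at a new name goes to a uniformly random unseen vertex. The next unused start vertex serves for this purpose, except with total probability $O(q^2d/n)$. The error of $T$ is then at most $1/3+o(1)$. We extend $T$ arbitrarily to inconsistent sequences of answers, keeping this form.

\subsection{Basic tools and notions}

Fix constants $\theta,\gamma\in(0,1)$, and set
\[
\eta=\frac{\theta}{8q},\qquad r=2\ln\frac1\eta,\qquad p=\frac{2r}{\gamma\ln n},\qquad M=n^\gamma=e^{2r/p}.
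\]
Let $\Lambda$ be a Poisson variable with mean $r$. Following \cite{OSW16}, define $g(j)=(1-1/p)^j\Pr[\Lambda\ge j]$ for integers $j\ge0$.

\begin{lemma}\label{lem:g}
We have $g(0)=1$ and $|g(j)|\le2^{-j}M$. Moreover, $|\E g(\Bin(D,p))|\le\eta$ for every integer $D\ge1$.
\end{lemma}

\begin{proof}
By Markov's inequality, $|g(j)|\le p^{-j}\Pr[\Lambda\ge j]\le2^{-j}\E[(2/p)^\Lambda]\le2^{-j}M$. The identity $\sum_{j\le i}(-1)^j\binom Dj=(-1)^i\binom{D-1}{i}$ gives
\[
\E g(\Bin(D,p))=(1-p)^D\sum_j(-1)^j\binom Dj\Pr[\Lambda\ge j]
=(1-p)^De^{-r}\sum_i\binom{D-1}{i}\frac{(-r)^i}{i!}.
\]
The last sum is the Laguerre polynomial of degree $D-1$ evaluated at $r$. For $r\ge0$, its absolute value is at most $e^{r/2}$ \cite[22.14.12]{AS64}. The claim follows since $e^{-r/2}=\eta$.
\end{proof}

\begin{definition}[\textbf{Signed oracle}]
A \emph{signed oracle} $O$ assigns a real weight $O(Q,y)$ to each query $Q$ and answer $y$. A \emph{history of length $t$} consists of the random choices of $T$ and answers $y_1,\dots,y_t$ to its first queries $Q_1,\dots,Q_t$. Under signed oracles $O_1,\dots,O_q$, its \emph{weight} is the probability of these random choices times $\prod_{i\le t}O_i(Q_i,y_i)$. We write $\acc(O_1,\dots,O_q)$ for the total weight of the accepting histories of length $q$.
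\end{definition}

Fix a digraph $H$, and suppose that each query has been declared \emph{blocked}, \emph{exact} or \emph{sampled}. Let $O$ be zero on blocked queries, and the true answer distribution in $H$ on all others. Then
\[
\alpha:=\acc(O,\dots,O)=\Pr[T\text{ accepts }H\text{ and makes no blocked query}].
\]

For each $t\in[q]$, independently sample a vertex set $U_t$ and an edge set $S_t$ of $H$, taking each element with probability $p$. Let $N_t(v)$ be the number of edges of $S_t$ that enter $v$. The signed oracle $\widehat O_t$ agrees with $O$ on blocked and exact queries. On sampled queries its only nonzero weights are as follows.
\begin{itemize}
\item For $\qout(v)$ with $v\in U_t$, the answer $N^+(v)$ has weight $1/p$.
\item For $\qin(v)$, the answer $\bot$ has weight $g(N_t(v))$, and each $u$ with $(u,v)\in S_t$ has weight $(1-g(N_t(v)))/N_t(v)$.
\end{itemize}
Our estimate of $\alpha$ is $\widehat\alpha=\acc(\widehat O_1,\dots,\widehat O_q)$.

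\begin{definition}[\textbf{Load}]
The \emph{load} $\lambda_t(Q)$ is the sum of the absolute weights, under $\widehat O_1,\dots,\widehat O_{t-1}$, of the histories of length $t-1$ whose next query is $Q$. For $Q=\qin(v)$, put $D(Q)=\max\{1,\deg^-(v)\}$ and $\widehat D_t(Q)=\max\{1,N_t(v)\}$. For $Q=\qout(v)$, put $D(Q)=\widehat D_t(Q)=1$.
\end{definition}

Note that $\widehat D_t(Q)\le D(Q)$. Also $\sum_y|\widehat O_t(Q,y)|\le3M$, and hence $\sum_Q\lambda_t(Q)\le(3M)^{q-1}$. The next lemma says that small loads make the estimate very reliable.

\begin{lemma}\label{lem:conc}
Let $B\ge1$. With probability at least $1-2q\exp(-n/(BM^{q+2}))$, the following implication holds: if $\lambda_t(Q)\le B\cdot D(Q)/n$ for all $t$ and all sampled $Q$, then $|\widehat\alpha-\alpha|\le\theta$. The required size of $n$ depends only on $q,\theta,\gamma$.
\end{lemma}

\begin{proof}
Let $\overline O=\E\widehat O_t$. It differs from $O$ only on sampled queries $\qin(v)$ with $D=\deg^-(v)\ge1$. There it gives weight $\kappa=\E g(\Bin(D,p))$ to $\bot$ and, by symmetry, weight $(1-\kappa)/D$ to each in-neighbor. By Lemma~\ref{lem:g}, $\sum_y|\overline O(Q,y)-O(Q,y)|\le2\eta$ for all $Q$. Thus
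\[
|\acc(\overline O,\dots,\overline O)-\alpha|\le(1+2\eta)^q-1\le\theta/2.
\]
We write $\widehat\alpha-\acc(\overline O,\dots,\overline O)=\sum_tZ_t$, where
\[
Z_t=\acc(\widehat O_1,\dots,\widehat O_t,\overline O,\dots,\overline O)-\acc(\widehat O_1,\dots,\widehat O_{t-1},\overline O,\dots,\overline O).
\]
Condition on $\widehat O_1,\dots,\widehat O_{t-1}$, which determine $\lambda_t$. Grouping histories by their $t$-th query gives
\begin{equation}\label{eq:Z}
Z_t=\sum_{Q\text{ sampled}}2\lambda_t(Q)\,(F_Q-\E F_Q),\qquad F_Q=\sum_y\widehat O_t(Q,y)\,\phi_Q(y).
\end{equation}
Here the $\phi_Q$ are fixed functions with $|\phi_Q|\le1$, because the continuations of any history under $\overline O$ have total absolute weight at most $(1+2\eta)^q\le2$. The variables $F_Q$ depend on disjoint sets of sampling decisions, so they are independent.

We use the sub-Gaussian norm $\|X\|=\inf\{s>0:\E e^{X^2/s^2}\le2\}$ and the following standard facts \cite[Sections 2.5--2.6]{Ver18}. Centering increases the norm by at most a constant factor. Independent centered variables satisfy $\|\sum X_i\|^2=O(\sum\|X_i\|^2)$. Finally, $\Pr[|X|>x]\le2\exp(-x^2/\|X\|^2)$. We claim that
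\begin{equation}\label{eq:subg}
\|F_Q-\E F_Q\|=O\Big(\frac{M}{p\sqrt{D(Q)}}\Big).
\end{equation}
This is immediate for $\qout(v)$, and for $\qin(v)$ with $\deg^-(v)=0$. Otherwise let $D=\deg^-(v)$ and $N=N_t(v)$. Let $\bar\phi$ be the average of $\phi_Q$ over $N^-(v)$, and let $Y=\sum_{(u,v)\in S_t}(\phi_Q(u)-\bar\phi)$. Both $Y$ and $N-pD$ can be written as sums of $D$ independent centered variables bounded by $2$. So their norms are $O(\sqrt D)$.

If $N\ge pD/2$, then $|F_Q-\bar\phi|\le|Y|/N+2|g(N)|\le(|Y|+2M)/N$. If $N<pD/2$, then $|F_Q-\bar\phi|\le4M\le8M|N-pD|/(pD)$. In both cases,
\[
|F_Q-\bar\phi|\le\frac{8M}{pD}\big(1+|Y|+|N-pD|\big),
\]
which proves \eqref{eq:subg}.

If the loads at time $t$ satisfy the bound in the lemma, then \eqref{eq:Z} and \eqref{eq:subg} give
\[
\|Z_t\|^2=O\Big(\frac{M^2}{p^2}\sum_{Q\text{ sampled}}\frac{\lambda_t(Q)^2}{D(Q)}\Big)=O\Big(\frac{3^qBM^{q+1}}{p^2n}\Big).
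\]
Since $p^2M\to\infty$, the conditional probability that $|Z_t|>\theta/(2q)$ is at most $2\exp(-n/(BM^{q+2}))$. A union bound over $t$ finishes the proof.
\end{proof}

To bound the loads, we compare them with ordinary probabilities. In the \emph{lazy run} of $T$ on $H$, each query $\qin(v)$ is answered by $\bot$ with probability $1/2$ and truthfully otherwise. Queries $\qout(v)$ are answered truthfully.

\begin{lemma}\label{lem:lazy}
With probability $1-o(1)$, all $t$ and $Q$ satisfy $D(Q)\le M\widehat D_t(Q)$ and
\[
\lambda_t(Q)\le M^{3q}\cdot\Pr[\text{query $t$ of the lazy run is $Q$, and no earlier query is blocked}].
\]
\end{lemma}

\begin{proof}
By the Chernoff bound, with probability at least $1-qne^{-pM/8}$ we have $N_t(v)\ge p\deg^-(v)/2$ for all $t$ and all $v$ with $\deg^-(v)>M$. This gives the first claim. On this event, the absolute weight of an in-neighbor in a sampled query $\qin(v)$ is at most $2M/N_t(v)\le2M^2/\deg^-(v)$, and that of $\bot$ is at most $M$. Hence, for every query, each answer has absolute weight at most $4M^2\le M^3$ times its probability in the lazy run. Multiplying along histories gives the second claim.
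\end{proof}

\subsection{Proof of Theorem \ref{thm:transform}}

Let $T$ be the given $(\eps/2)$-tester for a property $P$, and let $G$ be the input. Define scales $\Delta_0<\dots<\Delta_{100q}=\sqrt n$ by $\Delta_{i+1}=\Delta_i^{2q+6}$. Take $\theta=1/20$, and choose $\gamma$ so that $M^{4q+2}=\Delta_0$. Then $p=(2q)^{O(q)}/\log n$.

\medskip\noindent\textbf{The queries.}
We draw independent vertex samples $U_1,\dots,U_q$ and edge samples $S_0,\dots,S_q$ of $G$, all at rate $p$, and query the vertices of each $U_t$. To draw an edge sample, mark each pair $(u,j)\in[n]\times[d]$ with probability $p$. For each marked pair, query $u$ and take its $j$-th outgoing edge if there is one. These queries are nonadaptive. Their number is $O(qdpn)$ except with probability $o(1)$, in which case we stop without querying.

The sample $S_0$ is used only to define $\widetilde D(v)=2N_0(v)/p+M$. By the Chernoff bound, with probability $1-o(1)$ every vertex satisfies
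\begin{equation}\label{eq:pilot}
\deg_G^-(v)\le\widetilde D(v)\le5\max\{\deg_G^-(v),M\}.
\end{equation}
From now on we fix an $S_0$ for which \eqref{eq:pilot} holds.

\medskip\noindent\textbf{Guesses.}
A \emph{guess} consists of:
\begin{enumerate}
\item an integer $0\le i<100q$, for which we write $a=\Delta_i$ and $b=\Delta_{i+1}=a^{2q+6}$;
\item vertex sets $K,K',J$, each of size at most $n/a^{q+4}$, with $\sum_{v\in K'}\widetilde D(v)\le n/a$;
\item a set $\Gamma(u)\subseteq[n]\setminus\{u\}$ of size at most $d$ for each $u\in K$.
\end{enumerate}
The guess defines a $d$-outbounded digraph $H$ by
\[
N_H^+(u)=\Gamma(u)\quad\text{for }u\in K,\qquad N_H^+(u)=N_G^+(u)\setminus K'\quad\text{for }u\notin K.
\]
By \eqref{eq:pilot}, $H$ and $G$ differ in at most $2d|K|+n/a=o(n)$ edges.

We block both queries at every $v$ with $a<\widetilde D(v)<b$, and we block $\qin(v)$ for $v\in J$. Among the other queries, $\qout(u)$ for $u\in K$ and $\qin(v)$ for $v\in K'$ are exact. Their answer distributions in $H$ are determined by the guess. All remaining queries are sampled.

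We turn $S_t$ into an edge sample of $H$ as follows. Discard its edges with tail in $K$ or head in $K'$, and add each edge $(u,v)$ with $u\in K$ and $v\in\Gamma(u)$ independently with probability $p$. For each fixed guess, this is a sample of $H$ at rate $p$. Thus we can compute $\widehat\alpha$, $\lambda_t$ and $\widehat D_t$ for every guess without further queries.

\medskip\noindent\textbf{The decision.}
A guess \emph{passes} if $\widehat\alpha>1/2$ and
\begin{equation}\label{eq:pass}
\lambda_t(Q)\le a^{q+2}\,\widehat D_t(Q)/n\qquad\text{for all $t$ and all sampled $Q$}.
\end{equation}
We accept if and only if some guess passes.

\medskip\noindent\textbf{Far digraphs are rejected.}
Suppose that $G$ is $\eps$-far from $P$. For every guess, $H$ is $(\eps/2)$-far from $P$, and so $\alpha\le1/3+o(1)$. Apply Lemma~\ref{lem:conc} with $B=a^{q+2}$. Since $\widehat D_t\le D$ and $M^{q+2}\le a$, the guess passes with probability at most $2q\exp(-n/a^{q+3})$. For each $i$ there are $\exp(O(dn\log n/a^{q+4}))$ guesses. As $a\ge n^{\Omega(1)}$ and $n/a^{q+4}\ge\sqrt n$, the probability that any guess passes is $o(1)$.

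\medskip\noindent\textbf{A good guess for digraphs in $P$.}
Now let $G\in P$. Let $\mu(v)$ be the expected number of queries $\qin(v)$ in the lazy run on $G$, so that $\sum_v\mu(v)\le q$. Put $\rho(v)=n\mu(v)/\widetilde D(v)$.

In a true run of $T$ on $G$, the numbers $\widetilde D(v)$ and $\rho(v)$ of the queried vertices meet at most $2q$ of the $100q$ open intervals $(\Delta_i,\Delta_{i+1})$. We choose $i$ so that the interval $(a,b)$ is met with probability at most $1/50$.

Call $v$ \emph{low} if $\widetilde D(v)\le a$, and a \emph{hub} if $\widetilde D(v)\ge b$. By \eqref{eq:pilot}, a low vertex has indegree at most $a$, and a hub has indegree at least $\widetilde D(v)/5$. So there are at most $5dn/b$ hubs. A hub is \emph{busy} if $\rho(v)\ge b$. The sum of $\widetilde D(v)$ over busy hubs is at most $qn/b$.

Let $X_0$ consist of all hubs and all in-neighbors of busy hubs. Obtain $X_{t+1}$ from $X_t$ by adding the out-neighbors of all its vertices and the in-neighbors of its low vertices. Then
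\[
|X_{q+1}|\le(5d+q)\frac nb\,(a+d+1)^{q+1}\le\frac{n}{a^{q+4}}.
\]
Take $K=X_{q+1}$ and $\Gamma(u)=N_G^+(u)$. Let $K'$ consist of the busy hubs and the low vertices of $X_q$. Let $J$ consist of the hubs with $a<\rho(v)<b$. We have $K',J\subseteq K$ and $\sum_{v\in K'}\widetilde D(v)\le qn/b+a|X_q|\le n/a$. So this is a valid guess, and it depends only on $G$ and $S_0$. All in-neighbors of $K'$ lie in $K$, and hence $H=G$. By the choice of $i$, we have $\alpha\ge2/3-1/50-o(1)>0.6$.

\medskip\noindent\textbf{The good guess passes.}
Stop the lazy run at its first blocked query, before that query is answered. Let $\pi_t(v)$ be the probability that $v$ is a start vertex or appears in one of the first $t$ answers. We claim that
\begin{equation}\label{eq:pi}
\pi_t(v)\le\tau_t:=\frac{5a}{n}(a+d+1)^t\qquad\text{for every low }v\notin X_t.
\end{equation}
For $t=0$ this follows from $\pi_0(v)\le q/n$. Suppose that $v\notin X_{t+1}$ is low. There are two ways for an unblocked query at time $t+1$ to reveal $v$.
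\begin{itemize}
\item The query is $\qout(u)$ for one of the at most $a$ in-neighbors $u$ of $v$. Then $u\notin X_t$, so $u$ is not a hub. As the query is unblocked, $u$ is low. Each such $u$ contributes at most $\tau_t$.
\item The query is $\qin(u)$ for one of the at most $d$ out-neighbors $u$ of $v$. If $u$ is low, then $u\notin X_t$, and it contributes at most $\tau_t$. Otherwise $u$ is a hub. It is not busy because $v\notin X_0$, and it is not in $J$. Thus $\rho(u)\le a$, and $u$ contributes at most $\mu(u)/\deg^-(u)\le5a/n\le\tau_t$.
\end{itemize}
Adding $\pi_t(v)\le\tau_t$ proves \eqref{eq:pi}.

Assume that the conclusion of Lemma~\ref{lem:lazy} holds. A sampled query $Q$ is either a query at a low vertex outside $X_q$, or a query $\qin(v)$ at a hub with $\rho(v)\le a$. In the first case, $\lambda_t(Q)\le M^{3q}\tau_{q-1}\le a^{q+2}/n$. In the second case,
\[
\lambda_t(Q)\le M^{3q}\mu(v)\le5aM^{3q}D(Q)/n\le5aM^{3q+1}\widehat D_t(Q)/n\le a^2\widehat D_t(Q)/n.
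\]
So \eqref{eq:pass} holds with probability $1-o(1)$. By Lemma~\ref{lem:conc}, with probability $1-o(1)$ we also have $\widehat\alpha\ge\alpha-\theta>1/2$, and the guess passes. This proves Theorem~\ref{thm:transform}.\qed

\subsection{Undirected graphs and small indegrees}

In the following two settings all loads are small, so no guessing is needed.

\begin{proof}[Proof of Theorem \ref{thm:undirected}]
Let $H$ contain both orientations of every edge. The algorithm makes only queries $\qin(v)$, and we declare all of them sampled. Take $\gamma=1/(10q)$. The samples $S_1,\dots,S_q$ can be generated from one sample of the undirected edges at rate $1-(1-p)^{2q}=O(q^2\log(q/\theta)/\log n)$.

Let $\pi_t(v)$ be the probability that the lazy run has seen $v$ after $t$ queries. Then $\pi_0(v)\le q/n$ and $\pi_{t+1}(v)\le\pi_t(v)+\sum_{u\sim v}\pi_t(u)/\deg(u)$. By induction, $\pi_t(v)\le2^tq\max\{1,\deg(v)\}/n$. By Lemma~\ref{lem:lazy}, with probability $1-o(1)$ the loads satisfy the condition of Lemma~\ref{lem:conc} for $B=M^{3q+1}$. Since $BM^{q+2}\le n^{0.7}$, we get $|\widehat\alpha-\alpha|\le\theta$ with probability $1-o(1)$.
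\end{proof}

The next proposition shows that the indegree in Theorem~\ref{thm:linear} has the smallest possible order. It is the sample-and-correct argument of \cite{CPS16}, with the dependence on the indegree made explicit.

\begin{proposition}\label{prop:small}
Let $q,d$ be constants, and suppose that all indegrees are at most $\Delta$, where $1\le\Delta\le\log n$. The acceptance probability of a $q$-query bidirectional tester, run on a random relabeling of the input, can be estimated to within $o(1)$ with probability $1-o(1)$ from $O(n^{1-1/(4q\Delta)})$ unidirectional queries. This is $o(n)$ if $\Delta=o(\log n)$.
\end{proposition}

\begin{proof}
We let $\qin(v)$ return all of $N^-(v)$, and put the tester in the same form as before. Set $p=2n^{-1/(4q\Delta)}$. If $p\ge1$, read the whole input. Otherwise declare every query sampled, and change $\widehat O_t$ on $\qin(v)$ as follows. Each subset $A$ of the sampled in-neighbors of $v$ gets weight $p^{-|A|}(1-1/p)^{N_t(v)-|A|}$.

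Let $\xi_u$ indicate that $(u,v)\in S_t$. The weight of any $A\subseteq N^-(v)$ is
\[
\prod_{u\in A}\frac{\xi_u}{p}\prod_{u\in N^-(v)\setminus A}\Big(1-\frac{\xi_u}{p}\Big).
\]
Its mean is $1$ if $A=N^-(v)$ and $0$ otherwise. So $\E\widehat O_t=O$. Moreover, $\sum_y|\widehat O_t(Q,y)|\le M:=(2/p)^\Delta=n^{1/(4q)}$.

A history of nonzero weight stays within undirected distance $q$ of its start vertices. Hence $\lambda_t(Q)\le M^{q-1}q(\Delta+d+1)^q/n$, and $\sum_Q\lambda_t(Q)\le M^{q-1}$. Now \eqref{eq:Z} gives $\E Z_t^2\le4qM^{2q}(\Delta+d+1)^q/n=o(1)$. The claim follows from Chebyshev's inequality.
\end{proof}

\section{A Tight Bound for Testing Strong Connectivity}

This section proves Theorem~\ref{thm:sc}. The lower bound follows the moment method for support size \cite{RRSS09,VV11,WY19}. We need integer-valued variables, one of which is never zero. Our choice of their support is a variant of \v{S}palek's dual polynomial for OR \cite{Spa08}.

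\begin{lemma}\label{lem:moments}
There is a constant $C_1\ge1$ such that, for every $\ell\ge2$, there are random variables $Y_0,Y_1$ on $\{0,\dots,\ell^2\}$ whose first $\ell$ moments agree and which satisfy
\[
\Pr[Y_0=0]=0,\qquad\Pr[Y_1=0]\ge1/C_1,\qquad\E Y_0\le C_1,\qquad\E Y_0^2\le C_1\ell.
\]
\end{lemma}

\begin{proof}
Let $S=\{2,3\}\cup\{j^2:0\le j\le\ell\}$. For $x\in S$, let $\omega(x)$ be proportional to $\prod_{y\in S\setminus\{x\}}(x-y)^{-1}$, scaled so that $\omega(0)=1$. By Lagrange interpolation, $\sum_x\omega(x)x^i=0$ for $0\le i\le\ell$. Direct computation gives, for $1\le j\le\ell$ and $x\in\{2,3\}$,
\[
|\omega(j^2)|=\frac{12\,(\ell!)^2}{(\ell-j)!\,(\ell+j)!\,|j^2-2|\,|j^2-3|}=O(j^{-4}),\qquad
|\omega(x)|=\frac6x\prod_{i=1}^{\ell}\frac{i^2}{|i^2-x|}=O(1).
\]
Thus $\sum_x|\omega(x)|(1+x)=O(1)$ and $\sum_x|\omega(x)|x^2=O(\ell)$. The positive and negative parts of $\omega$ have the same total mass, which lies between $1$ and $O(1)$. Let $Y_1$ follow the normalized positive part and $Y_0$ the normalized negative part.
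\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sc}]
We prove the two bounds separately.

\medskip\noindent\textbf{The upper bound.}
By Theorem~\ref{thm:transform}, it suffices to give a constant-query tester in the random-neighbor bidirectional model for every $\eps$. We use the tester of \cite{BR02}, and check that it needs no indegree bound.

We first show that an edge out of any sink component $C$ can be added with at most two modifications. If $|C|=1$, its vertex has outdegree $0$. Otherwise an in-tree and an out-tree form a strongly connected spanning subgraph of $C$ with fewer than $2|C|$ edges. Some vertex has outdegree at most $1$ in this subgraph. Since $d\ge2$, we can make room at that vertex, if necessary, by deleting another of its edges.

Suppose that there are $s$ source components and $t$ sink components. Add an edge from one sink component to another until only one remains. Then add edges from the unique sink component to the remaining source components, one at a time. This makes the digraph strongly connected with at most $2(s+t)$ modifications. So an $\eps$-far digraph has $s+t>\eps n$, and it has at least $\eps n/4$ source or sink components of size at most $4/\eps$.

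The tester samples $O(1/\eps)$ vertices. From each it searches forwards and, separately, backwards, until more than $4/\eps$ vertices are found. It rejects if a search ends earlier. In a backward search, $O_\eps(1)$ random in-neighbor queries at a vertex return either all its in-neighbors or more than $4/\eps$ of them, except with an arbitrarily small constant probability. This gives the required tester.

\medskip\noindent\textbf{The hard instances.}
Let $\ell=\lceil\log n\rceil$ and $k=\lfloor n/(4C_1)\rfloor$. Take $k$ \emph{targets} and a fixed directed cycle on the other $N=n-k$ vertices. Give every target an edge to one fixed cycle vertex. For $\sigma\in\{0,1\}$, draw independent copies $x_1,\dots,x_k$ of $Y_\sigma$. By Chebyshev's inequality, $\sum_jx_j\le n/2$ except with probability $o(1)$, and we use an arbitrary digraph in the exceptional case. Choose uniformly random disjoint sets of cycle vertices of sizes $x_1,\dots,x_k$, and give each vertex of the $j$-th set an edge to target $j$.

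With probability $1-o(1)$, the digraph is strongly connected if $\sigma=0$, and has at least $k/(2C_1)$ vertices of indegree $0$ if $\sigma=1$. In the latter case it is $\Omega(1/d)$-far from being strongly connected.

\medskip\noindent\textbf{Comparing the two distributions.}
Let $p=c/\ell$ for a small constant $c>0$, and sample each cycle vertex with probability $p$. Let $N_j$ count the sampled vertices that point to target $j$, and let $N_*$ count those that point to no target. The edges to the targets are placed at uniformly random positions. So a tester with at most $pN/2$ queries can be simulated from $(N_1,\dots,N_k,N_*)$, except with probability $o(1)$. It remains to compare the two distributions of this vector.

Given the $x_j$, the counts are independent, with $N_j\sim\Bin(x_j,p)$ and $N_*\sim\Bin(N-\sum_jx_j,p)$. For $m\ge n/4$, the total variation distance between $\Bin(m,p)$ and $\Bin(m+1,p)$ is $p\max_i\Pr[\Bin(m,p)=i]=O(\sqrt{p/n})$. Also $\E|\sum_jx_j-k\E Y_0|=O(\sqrt{n\ell})$. We may therefore replace $N_*$ by an independent $\Bin(N-\lfloor k\E Y_0\rfloor,p)$ variable, at a cost of $O(\sqrt c)+o(1)$ in total variation distance. The new variable does not depend on $\sigma$.

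The variables $N_j$ are independent, and each has generating function
\[
\E z^{N_j}=\sum_{i\ge0}\E\binom{Y_\sigma}{i}\,p^i(z-1)^i.
\]
The terms with $i\le\ell$ do not depend on $\sigma$, and the absolute values of the coefficients of $(z-1)^i$ sum to $2^i$. Hence, for $c\le1/(8e)$, the two distributions of $N_j$ have total variation distance at most
\[
\sum_{i>\ell}\binom{\ell^2}{i}(2p)^i\le\sum_{i>\ell}(2ec)^i\le n^{-2}.
\]
Altogether, the acceptance probabilities for $\sigma=0$ and $\sigma=1$ differ by $O(\sqrt c)+o(1)$, which is less than $1/4$ for small $c$. Every tester therefore makes more than $pN/2=\Omega(n/\log n)$ queries.
\end{proof}

\end{document}
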